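\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{definition}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Mis}{\mathrm{Mis}}
\newcommand{\Abs}{\mathrm{Abs}}
\newcommand{\Ead}{\mathrm{Err}^{\mathrm{ad}}}
\newcommand{\Eob}{\mathrm{Err}^{\mathrm{ob}}}
\newcommand{\rk}{\mathrm{rank}}
\newcommand{\Fence}{\mathrm{Fence}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{Learning on the Fence: Optimal Prediction with Abstention under Adaptive Injections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A learner classifies $T$ points in sequence. Some are drawn from an unknown distribution, and the rest are injected by an adversary who sees the whole history. She may abstain, and pays for doing so only on points that were not injected. We show that the optimal error for halfspaces in $\R^d$ is $\Theta(\sqrt{dT})$ for all $d\ge2$ and $T\ge d^6$. This improves the bounds $\tilde O(T^{2/3})$ in the plane and $\tilde O(d^{4.67}T^{3/4})$ in general. We also determine the rate of every semialgebraic class: it is bounded, $\Theta(\log T)$, or $\Theta(\sqrt T)$, and it is the same for adaptive and oblivious adversaries. Our policy abstains when it is on the fence, and makes the probability of that event fall geometrically.
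\end{abstract}

\noindent\textbf{JEL Codes:} C44, D83

\section{Introduction}

Many routine decisions are made by classifiers that learn while they work. A filter decides whether to deliver a message, and a bank's system decides whether to clear a payment. Inputs from ordinary users resemble independent samples. Inputs from attackers are crafted after watching the system. The classifier is not told which are which.

Classical theory covers the two extremes. On independent inputs, a halfspace in $\R^d$ can be learned with $O(d\log T)$ expected mistakes. On adversarial inputs, even a threshold on the line forces linearly many (Littlestone, 1988). Goel et al.\ (2023) proposed a model between the two. An adversary (he) may inject any number of correctly labeled points into an independent stream. The learner (she) may abstain. Her error counts all her mistakes, together with her abstentions on points that were not injected.

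When the distribution is unknown and the adversary is adaptive, the optimal error has been open even for linear classifiers. Edelman and Goel (2026) obtain $\tilde O(T^{2/3})$ in the plane, and Yu and Blanchard (2026) obtain $\tilde O(d^{4.67}T^{3/4})$ in $\R^d$. The $\Omega(\sqrt T)$ lower bound in these papers uses an oblivious adversary, who fixes his injections in advance. Edelman and Goel ask whether an adaptive adversary can force more on natural classes.

We show that he cannot, for any semialgebraic class. For halfspaces we determine the error up to a universal constant: it is $\Theta(\sqrt{dT})$ once $T\ge d^6$. The optimal policy is deterministic and needs no label in the rounds in which it abstains.

Payment screening illustrates the difficulty. A bank clears or blocks payments by a linear score, and can refer a payment to an analyst. Referring a crafted payment does no harm, but referring an ordinary one delays a customer. If the bank never refers, an attacker can probe ever closer to the boundary and cause mistakes indefinitely. If it refers whenever two scores consistent with the record disagree, it may refer everything. For instance, when ordinary payments are legitimate and uniformly distributed on a circle, each new one can be cut off from its predecessors by a line.

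Our policy resembles the ternary policy of Komiyama and Noda (2021). Their recommender keeps a confidence interval for a scalar parameter, and reports that she is ``on the fence'' when it leaves the better action in doubt. Those rounds shrink the interval geometrically, which in turn makes them rarer. Her total loss is therefore a geometric series over epochs.

We obtain a similar geometric decay in many dimensions and against an adversary. The learner keeps a weighted family of confidence regions, and abstains when too many of them leave the label in doubt. A point that leaves a region in doubt creates a smaller region, whose weight grows geometrically with the age of the point. As a result, the probability of abstaining on an ordinary point falls by a constant factor per epoch, down to a small statistical floor.

Adaptivity creates a second problem. The adversary can carve a region with many faces that avoids every past sample but is cut by most future ones. We prevent this by periodically breaking the regions into simplicial cones. If this is done at the right frequency, its cost is absorbed by the progress made on mistakes.

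Section~\ref{s:lit} discusses earlier work, and Section~\ref{s:model} sets out the model. Section~\ref{s:lower} gives the lower bound, and Section~\ref{s:policy} the policy that attains it. Section~\ref{s:other} treats other classes, and Section~\ref{s:end} concludes. Proofs are in the Appendix.

\section{Related Literature}\label{s:lit}

\paragraph{Adversarial Injections}
Goel et al.\ (2023) achieve error $O(d^2\log T)$ for VC dimension $d$ when the distribution is known. Without that knowledge they treat VC dimension one and axis-aligned boxes. Edelman and Goel (2026) extend this to classes with small certificates. Yu and Blanchard (2026) treat all VC classes against oblivious adversaries, and classes of finite reduction dimension against adaptive ones. A transductive precursor is Goldwasser et al.\ (2020). Blanchard et al.\ (2026) recently studied tight tradeoffs between mistakes and abstentions in this model. We have seen only part of their paper and cannot rule out overlap. No proof below uses it, and our comparisons refer to the earlier papers.

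Three of our ingredients come from this literature. Measuring progress by shattered sets goes back to Hanneke (2012) and Goel et al.\ (2023), and our potential is a weighted count of such sets. Yu and Blanchard control adaptivity by uniform convergence over version spaces with few constraints, using Warren's theorem, and so do we. Our lower bound extends the tree construction of the two 2026 papers on unknown distributions cited in the Introduction to $d$ dimensions and to general classes.

\paragraph{Learning from a Third Message}
With Komiyama and Noda (2021) we share a third message and the aim of a loss that sums geometrically over epochs. Their recommender learns from the action of an informed user. Our learner learns from the location of the points on which she is in doubt. We use none of their lemmas.

\paragraph{Geometry and Combinatorial Dimensions}
Triangulating a cell so that a sample controls the hyperplanes that cross it is a standard device in computational geometry (Clarkson, 1987; Meiser, 1993). Our star rank is a recursive version of the star number of Hanneke and Yang (2015), in the spirit of the dimensions of Littlestone (1988) and Zhang and Chaudhuri (2016).

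\section{Model}\label{s:model}

\subsection{Environment}

The learner knows the horizon $T$ and a nonempty class $\F$ of measurable functions $\X\to\{0,1\}$. The adversary privately fixes a distribution $\mu$ on $\X$ and a target $f^*\in\F$. Round $t\in\{1,\dots,T\}$ proceeds as follows.
\begin{enumerate}
\item The adversary decides whether to inject. If he does, he chooses $x_t$. Otherwise the round is \emph{clean}, and $x_t\sim\mu$ is drawn independently of everything so far.
\item The learner sees $x_t$ and sends a message $\hat y_t\in\{0,1,\bot\}$, where $\bot$ means that she abstains.
\item The label $y_t=f^*(x_t)$ is revealed.
\end{enumerate}
The learner is never told which rounds are clean. An \emph{adaptive} adversary may use the entire history. An \emph{oblivious} one fixes the rounds and points of his injections in advance.

\subsection{Error}

Let
\[
\Mis=\#\{t:\hat y_t=1-y_t\},\qquad \Abs=\#\{t\text{ clean}:\hat y_t=\bot\}.
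\]
We write $\Ead(\F,T)$ and $\Eob(\F,T)$ for the minimax value of $\E[\Mis+\Abs]$ against adaptive and oblivious adversaries. The learner may randomize. Clearly $\Eob\le\Ead$.

\subsection{Linear Tests}

Call $\F$ \emph{$(D,k)$-linear} if there are measurable maps $a_1,\dots,a_k:\X\to\R^D$ and $\beta:\X\times\{-1,1\}^k\to\{0,1\}$ with the following property. For every $f\in\F$ and every finite $P\subseteq\X$, there is $w\in\R^D$ such that, for all $x\in P$, the numbers $\ip{a_j(x)}{w}$ are nonzero and
\[
f(x)=\beta\bigl(x,\operatorname{sgn}\ip{a_1(x)}{w},\dots,\operatorname{sgn}\ip{a_k(x)}{w}\bigr).
\]
We call the vectors $a_j(x)$ the \emph{tests} of $x$. The class $\mathcal H_d$ of halfspaces $x\mapsto\mathbf 1\{\ip{u}{x}+u_0\ge0\}$ in $\R^d$ is $(d+1,1)$-linear. Take $a_1(x)=(x,1)$, and increase $u_0$ slightly so that no point of $P$ is on the boundary.

\section{The Cost of Injections}\label{s:lower}

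\subsection{Stars}

Let $V\subseteq\F$ and $b\ge2$. A \emph{$b$-star} is a list of labeled points $(z_1,e_1),\dots,(z_b,e_b)$. Its $i$th \emph{leaf} in $V$ is
\[
\{f\in V: f(z_i)\ne e_i,\text{ and } f(z_j)=e_j\text{ for all }j\neq i\}.
\]
The empty class has rank $-1$, and $\rk_b(V)\ge0$ if $V$ is nonempty. For $r\ge0$, we set $\rk_b(V)\ge r+1$ if some $b$-star has all its leaves in $V$ of rank at least $r$. Rank is monotone under inclusion. A class has \emph{unbounded stars} if its $\rk_b$ is infinite for every $b$.

We say that $\F$ has \emph{$m$ star systems} if there are disjoint sets $\X_1,\dots,\X_m\subseteq\X$ and classes $\F_j$ on $\X_j$, each with unbounded stars, such that every tuple in $\F_1\times\dots\times\F_m$ extends to a member of $\F$.

\subsection{Failure}

\begin{thm}[Lower Bound]\label{t:lower}
Suppose that $\F$ has $m$ star systems, and let $m\le L\le T$ be integers. There is a distribution over oblivious adversaries against which every learner has
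\[
\E[\Abs]>\frac L4\qquad\text{or}\qquad \E[\Mis]\ge\frac{mT}{48L}.
\]
In particular, $\Eob(\F,T)\ge\sqrt{mT}/96$ for $T\ge m$.
\end{thm}

The adversary plays $T/L$ phases that look alike, only one of which is clean. In each phase he draws from $m$ stars, each with one hidden exceptional point. A learner who predicts during a phase misses about $m$ exceptional points. A learner who abstains pays about $L$ if the phase is the clean one.

\begin{lem}[Stars of Halfspaces]\label{l:stars}
For $d\ge2$, the class $\mathcal H_d$ has $\lfloor d/2\rfloor$ star systems.
\end{lem}

\section{Ternary Policy}\label{s:policy}

\subsection{Policy}

Let $\F$ be $(D,k)$-linear. The policy has one parameter, an integer epoch length $\tau\in[1,T]$. Set
\[
\lambda=\frac{D}{k\tau},\qquad \gamma=2^{-k-2},\qquad \ell=\lceil100D\ln(2kD)\rceil,\qquad h=D+k\ell,\qquad B=h^D.
\]

A \emph{cell} is a nonempty open cone in $\R^D$ given by finitely many strict homogeneous linear inequalities. The learner keeps a finite list of cells $C$ with weights $\pi(C)$. She starts with the $2^D$ open orthants, each of weight $2^{-D}$.

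The tests of round $s$ are indexed by the pairs $(s,j)$. In round $t\ge s$, each of them has weight
\[
\omega_t(s)=\lambda e^{(t-s)/\tau}.
\]
A \emph{witness} in round $t$ is a pair $W=(C,S)$, where $C$ is a listed cell and $S$ is a set of tests from earlier rounds, possibly empty. We require that the vectors in $S$ be linearly independent and that the \emph{face}
\[
F(W)=C\cap S^\perp
\]
be nonempty. Thus $|S|\le D$. The \emph{mass} of $W$ is $\pi(C)\prod_{(s,j)\in S}\omega_t(s)$. Let $Z_t$ be the total mass, and let $Q_t$ be the distribution on witnesses that is proportional to mass.

The faces are our confidence regions. A vector $a$ \emph{crosses} a face if $\ip a\cdot$ takes both positive and negative values on it. Define
\[
\Fence(W)=\{x\in\X:\text{some test of $x$ crosses }F(W)\}.
\]
A face is convex and relatively open in $S^\perp$. So a test that does not cross it either vanishes on all of it or has a constant nonzero sign there. If the tests of $x_t$ have constant nonzero signs $\sigma\in\{-1,1\}^k$ on $F(W)$, then $W$ \emph{votes} for $\beta(x_t,\sigma)$. The learner's message is
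\[
\hat y_t=\begin{cases}\bot&\text{if }Q_t\{W:x_t\in\Fence(W)\}>\gamma,\\
\text{a label with the largest mass of votes}&\text{otherwise.}\end{cases}
\]

\subsection{Learning}

The tests of every point are recorded, whatever the message. The cells change only after a mistake, in two steps.
\begin{enumerate}
\item \emph{Cut.} Replace each cell $C$ by all the nonempty cells
\[
C_\sigma=\{w\in C:\sigma_j\ip{a_j(x_t)}{w}>0\text{ for all }j\}\quad\text{with}\quad\beta(x_t,\sigma)=y_t .
\]
Each receives weight $\pi(C)$.
\item \emph{Subdivide.} If the number of mistakes so far is a multiple of $\ell$, replace each cell $C$ by the cells that Lemma~\ref{l:sub} provides. Each receives weight $\pi(C)/B$.
\end{enumerate}

\begin{lem}[Subdivision]\label{l:sub}
Let $C$ be a cell that lies in an orthant and is given by at most $h$ inequalities. Then there are at most $B$ cells inside $C$, each given by $D$ inequalities, that cover $C$ outside a finite union of hyperplanes.
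\end{lem}

By induction, every listed cell lies in an orthant and is given by at most $h$ inequalities.

\subsection{Success of the Ternary Policy}

\begin{thm}[Error Bound of the Ternary Policy]\label{t:upper}
Let $\F$ be $(D,k)$-linear. Against every adaptive adversary, the ternary policy satisfies
\[
\Mis\le\frac{14DT}{\tau}\quad\text{surely},\qquad
\E[\Abs]\le C_0\,2^k\bigl(k\tau+k^2D^3\ln^2(2kD)\ln^2(2T)\bigr),
\]
where $C_0$ is a universal constant.
\end{thm}

The policy reads $y_t$ only when it predicts. The theorem therefore also holds in the censored model of Yu and Blanchard (2026), in which abstaining hides the label.

\begin{cor}[Halfspaces]\label{c:half}
Let $T\ge d\ge2$ and $\Delta=d^3\ln^2(2d)\ln^2(2T)$. There are universal constants $c_1,C_1>0$ such that
\[
c_1\sqrt{dT}\le\Eob(\mathcal H_d,T)\le\Ead(\mathcal H_d,T)\le C_1(\sqrt{dT}+\Delta).
\]
Both errors are $\Theta(\sqrt{dT})$ for $T\ge d^6$. Moreover, let $C_1\Delta\le A\le T/4$. Among learners that guarantee $\E[\Abs]\le A$, the optimal worst-case value of $\E[\Mis]$ is $\Theta(dT/A)$, against either kind of adversary.
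\end{cor}

Three lemmas explain Theorem~\ref{t:upper}. The first bounds the mistakes.

\begin{lem}[Mistakes]\label{l:mis}
On every sequence labeled by a member of $\F$, the policy makes at most $14DT/\tau$ mistakes.
\end{lem}

Each mistake removes a quarter of the total mass. New tests and ageing increase its logarithm by at most $2D/\tau$ per round. A subdivision divides the weight of the correct cell by $B$, but it occurs only once every $\ell$ mistakes, and $\ln B$ is a small fraction of $\ell$.

\begin{lem}[Geometric Decay]\label{l:decay}
In every round $t$ and on every history,
\[
\sum_{s<t}e^{(t-s)/\tau}\,Q_t\{W:x_s\in\Fence(W)\}\le k\tau .
\]
\end{lem}

Thus, among the points that are at least $i$ epochs old, at most $k\tau e^{-i}$ leave a typical witness in doubt. This plays the role of the shrinking interval in Komiyama and Noda (2021). It holds for all past points at once, so the learner need not know which of them were clean.

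\begin{lem}[From Past to Future]\label{l:unif}
Let $\xi_1,\dots,\xi_\rho$ be independent draws from $\mu$, with $1\le\rho\le T$. With probability at least $1-1/T$, every witness $W$ that can arise on any history satisfies
\[
\mu(\Fence(W))\le\frac{2\,\#\{i\le\rho:\xi_i\in\Fence(W)\}+4\Lambda}{\rho},
\]
where $\Lambda=O\bigl(k^2D^3\ln^2(2kD)\ln(2T)\bigr)$.
\end{lem}

Lemma~\ref{l:unif} is the reason for subdividing. It covers every face with at most $h$ inequalities, however the adversary has chosen it. Without subdivision, a cell could gain an inequality at each of about $\sqrt{dT}$ mistakes.

When the $n$th clean point arrives, the first half of the clean points are at least $n/2$ rounds old. For halfspaces and $n>\tau$, Lemmas~\ref{l:decay} and~\ref{l:unif} then bound the probability of abstaining by $O(e^{-n/(2\tau)}+\Lambda/n)$. The first term sums to $O(\tau)$, and the second to $O(\Lambda\log T)$.

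\section{Other Classes}\label{s:other}

\subsection{Semialgebraic Classes}

A class $\{f_\theta:\theta\in\Theta\}$ is \emph{semialgebraic} if $\X$, $\Theta$ and $\{(x,\theta):f_\theta(x)=1\}$ are finite Boolean combinations of real polynomial inequalities. Examples are polynomial threshold functions of fixed degree, polytopes with a fixed number of facets, and thresholded ReLU networks of fixed architecture.

\begin{thm}[Three Rates]\label{t:three}
Let $\F$ be semialgebraic. As $T\to\infty$, both $\Eob(\F,T)$ and $\Ead(\F,T)$ are
\begin{enumerate}
\item bounded, if $\F$ has finite Littlestone dimension;
\item $\Theta(\log T)$, if $\F$ has infinite Littlestone dimension and $\rk_b(\F)<\infty$ for some $b$;
\item $\Theta(\sqrt T)$, if $\F$ has unbounded stars.
\end{enumerate}
The constants depend on $\F$.
\end{thm}

The cases are exhaustive. They are also exclusive, because any two leaves of a star disagree on a point, so that $\rk_b$ is at most the Littlestone dimension. The second case uses a simpler ternary policy, which abstains when neither label would lower the rank.

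\begin{lem}[Bounded Stars]\label{l:rank}
If $\F$ is semialgebraic and $\rk_b(\F)=R<\infty$, then
\[
\Ead(\F,T)\le R+(R+1)(b-1)(1+\ln T).
\]
\end{lem}

\subsection{O-Minimal Classes}

Networks with sigmoid activations need not be semialgebraic. They are definable in the real exponential field, which is o-minimal (Wilkie, 1996). For such classes we can rebuild the confidence regions from scratch in every epoch, at the price of a factor $\sqrt{\log T}$.

\begin{thm}[O-Minimal Classes]\label{t:omin}
If $\F$ is a definable family in an o-minimal expansion of the real field, then $\Ead(\F,T)=O(\sqrt{T\log T})$.
\end{thm}

\section{Concluding Remarks}\label{s:end}

For semialgebraic classes, an adversary gains at most a constant factor by watching the stream. For halfspaces the constant does not depend on the dimension, once the horizon is polynomially long. The learner achieves this by making her doubts decay geometrically and by keeping her confidence regions simple.

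Our results have limits. They do not determine the error of halfspaces at horizons much shorter than $d^5$, where the additive term $\Delta$ dominates. The policy may keep exponentially many cells, so it is not computationally efficient. The factors $2^k$ in Theorem~\ref{t:upper} and $\sqrt{\log T}$ in Theorem~\ref{t:omin} may be avoidable. Finally, our upper bounds use geometric structure, and we make no claim about arbitrary classes of finite VC dimension.

\section*{References}
\begingroup\small\setlength{\parindent}{0pt}\setlength{\parskip}{3pt}

Alon, N., R. Livni, M. Malliaris, and S. Moran (2019): ``Private PAC Learning Implies Finite Littlestone Dimension,'' \emph{STOC}.

Blanchard, M., E. Edelman, S. Goel, S. Narayanan, and J. Yu (2026): ``Tight Mistake-Abstention Tradeoffs for Sequential Prediction under Adversarial Injections,'' arXiv:2611.28579.

Boucheron, S., O. Bousquet, and G. Lugosi (2005): ``Theory of Classification: A Survey of Some Recent Advances,'' \emph{ESAIM: Probability and Statistics}, 9.

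Chernikov, A., and P. Simon (2015): ``Externally Definable Sets and Dependent Pairs II,'' \emph{Transactions of the AMS}, 367.

Clarkson, K. (1987): ``New Applications of Random Sampling in Computational Geometry,'' \emph{Discrete and Computational Geometry}, 2.

Edelman, E., and S. Goel (2026): ``Reliable Abstention under Adversarial Injections: Tight Lower Bounds and New Upper Bounds,'' arXiv:2602.20111.

Goel, S., S. Hanneke, S. Moran, and A. Shetty (2023): ``Adversarial Resilience in Sequential Prediction via Abstention,'' \emph{NeurIPS}.

Goldberg, P., and M. Jerrum (1995): ``Bounding the Vapnik--Chervonenkis Dimension of Concept Classes Parameterized by Real Numbers,'' \emph{Machine Learning}, 18.

Goldwasser, S., A. Kalai, Y. Kalai, and O. Montasser (2020): ``Beyond Perturbations: Learning Guarantees with Arbitrary Adversarial Test Examples,'' \emph{NeurIPS}.

Hanneke, S. (2012): ``Activized Learning: Transforming Passive to Active with Improved Label Complexity,'' \emph{JMLR}, 13.

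Hanneke, S., and L. Yang (2015): ``Minimax Analysis of Active Learning,'' \emph{JMLR}, 16.

Komiyama, J., and S. Noda (2021): ``Deviation-Based Learning: Training Recommender Systems Using Informed User Choice,'' arXiv:2109.09816.

Laskowski, M. (1992): ``Vapnik--Chervonenkis Classes of Definable Sets,'' \emph{Journal of the London Mathematical Society}, 45.

Littlestone, N. (1988): ``Learning Quickly When Irrelevant Attributes Abound,'' \emph{Machine Learning}, 2.

Meiser, S. (1993): ``Point Location in Arrangements of Hyperplanes,'' \emph{Information and Computation}, 106.

Simon, P. (2013): ``Distal and Non-Distal NIP Theories,'' \emph{Annals of Pure and Applied Logic}, 164.

Warren, H. (1968): ``Lower Bounds for Approximation by Nonlinear Manifolds,'' \emph{Transactions of the AMS}, 133.

Wilkie, A. (1996): ``Model Completeness Results for Expansions of the Ordered Field of Real Numbers by Restricted Pfaffian Functions and the Exponential Function,'' \emph{Journal of the AMS}, 9.

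Yu, J., and M. Blanchard (2026): ``Distribution-Free Sequential Prediction with Abstentions,'' \emph{COLT}, PMLR 336; arXiv:2602.17918.

Zhang, C., and K. Chaudhuri (2016): ``The Extended Littlestone's Dimension for Learning with Mistakes and Abstentions,'' \emph{COLT}.

\endgroup

\appendix
\part*{Appendix}
\section{Proofs}

We use two standard estimates.

\medskip\noindent\textbf{Fact A} (Vapnik and Chervonenkis; see Boucheron et al., 2005, Theorem~5.1). Let a family of sets have at most $\Pi(n)$ traces on any $n$ points, and let $\hat\mu$ be the empirical measure of $\rho$ independent draws from $\mu$. Put $\varepsilon^2=4\ln(4\Pi(2\rho)/\delta)/\rho$. With probability at least $1-\delta$, every set $E$ in the family satisfies $\mu(E)-\hat\mu(E)\le\varepsilon\sqrt{\mu(E)}$, and hence
\[
\mu(E)\le2\hat\mu(E)+\varepsilon^2 .
\]
We apply this only to definable families in Euclidean space (in Lemma~\ref{l:unif}, the space of tests), for which the usual measurability conditions hold.

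\medskip\noindent\textbf{Fact B} (Warren, 1968; in this form, Goldberg and Jerrum, 1995). If $s\ge p$, then $s$ polynomials of degree at most $D$ in $p$ real variables realize at most $(8eDs/p)^p$ sign vectors in $\{-1,0,1\}^s$.

\subsection{Proof of Theorem~\ref{t:lower}}

\begin{proof}
Let $b=\lceil4L/m\rceil$ and $K=\lfloor T/L\rfloor$. All ranks in this proof are $\rk_{b+1}$.

For each $j\le m$, put $V_{j,1}=\F_j$. For $p=1,\dots,K$, fix a $(b+1)$-star whose leaves in $V_{j,p}$ have rank at least $K-p$. Draw $i_{j,p}$ uniformly from $\{1,\dots,b+1\}$, and let $V_{j,p+1}$ be the leaf with that index. Call the point with index $i_{j,p}$ \emph{exceptional}. The points of a star are distinct, since it has at least three nonempty leaves. Choose $f^*\in\F$ that extends a member of each $V_{j,K+1}$. On every chosen star, $f^*$ differs from the listed labels exactly at the exceptional point.

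Let $\mu_p$ be uniform on the $mb$ points obtained by taking the first $b$ points of each star of stage $p$. Draw $p^*$ uniformly from $\{1,\dots,K\}$, and set $\mu=\mu_{p^*}$. Divide the first $KL$ rounds into $K$ phases of length $L$. Phase $p^*$ is clean. In every other phase $p$, the adversary injects independent draws from $\mu_p$. In the leftover rounds he injects a fixed point. This adversary is oblivious, and the labeled stream is independent of $p^*$.

At the start of phase $p$, tell the learner all $i_{j,p'}$ with $p'<p$. This can only help her. Call a round of phase $p$ \emph{open} if neither its point nor the exceptional point of the same star has appeared earlier in the phase. By a union bound, each round is open with probability at least $1-2L/(mb)\ge1/2$.

Consider an open round whose point belongs to star $j$. Given the learner's information, $i_{j,p}$ is uniform on the indices of that star not drawn earlier in the phase. These include the current index and $b+1$. So either prediction is wrong with probability at least $1/(b+1)$. An abstention is charged with probability $1/K$, because $p^*$ is independent of her information. Therefore
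\[
(b+1)\E[\Mis]+K\,\E[\Abs]\ge KL/2 .
\]
If $\E[\Abs]\le L/4$, then $(b+1)\E[\Mis]\ge KL/4\ge T/8$. Since $b+1\le6L/m$, we get $\E[\Mis]\ge mT/(48L)$. For the last assertion, take $L=\lceil\sqrt{mT}\rceil\le2\sqrt{mT}$.
\end{proof}

\subsection{Proof of Lemma~\ref{l:stars}}

\begin{proof}
Consider the halfplanes $f_{p,q}(x_1,x_2)=\mathbf 1\{x_2\ge px_1+q\}$. The point $(x_1,x_2)$ has label $0$ exactly when $(p,q)$ lies strictly above the line $q=x_2-x_1p$ in the parameter plane. Every nonvertical line arises in this way.

Let $O$ be a nonempty open set of parameters. Choose $b$ distinct points of $O$ on an upward parabola. Take the $b$ data points that correspond to the tangent lines there, and label them all $0$. Each point of tangency lies strictly above the other $b-1$ tangents. Hence the $i$th leaf contains a nonempty open subset of $O$, just below the $i$th point of tangency. By induction on $r$, every nonempty open set of parameters has $\rk_b\ge r$ for all $r$.

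Now let $m=\lfloor d/2\rfloor$, and name $2m$ of the coordinates of $\R^d$ as $u_0,u_1,\dots,u_m,v_2,\dots,v_m$. Embed the $j$th copy of the plane by $u_0=x_2$, $u_j=x_1$ and, if $j\ge2$, $v_j=1$. All other coordinates are zero. The copies are disjoint, and the halfspace
\[
u_0\ge\sum_{j=1}^m p_ju_j+q_1+\sum_{j=2}^m(q_j-q_1)v_j
\]
restricts to $f_{p_j,q_j}$ on the $j$th copy.
\end{proof}

\subsection{Proof of Lemma~\ref{l:sub}}

\begin{proof}
The closure $\overline C$ is a pointed polyhedral cone of dimension $D$, with interior $C$. In this proof, ``face'' has its usual polyhedral meaning. Choose a vector $v_G$ in the relative interior of each nonzero face $G$ of $\overline C$. For each chain of faces $G_1\subset\dots\subset G_D=\overline C$ with $\dim G_i=i$, the vectors $v_{G_1},\dots,v_{G_D}$ are linearly independent. They span a simplicial cone inside $\overline C$. Every face has at most $h$ facets, so there are at most $h^D=B$ chains.

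These cones cover $\overline C$. Indeed, given $w$ in a nonzero face $G$, subtract the largest multiple of $v_G$ that leaves it in $G$. This multiple is finite because $G$ is pointed. The remainder lies in a facet of $G$, and we repeat the step there. The interiors of the simplicial cones are the required cells, since their boundaries lie in finitely many hyperplanes.
\end{proof}

\subsection{Proof of Theorem~\ref{t:upper}}

\begin{proof}
Lemma~\ref{l:mis} gives the bound on mistakes. For the abstentions, let $\xi_1,\xi_2,\dots$ be an independent sequence from $\mu$ that supplies the clean points in order. Let $t_n$ be the round in which $\xi_n$ is used, with $t_n=\infty$ if it is never used. Whether $t_n\le T$, and the learner's state at the start of round $t_n$, are determined by $\xi_1,\dots,\xi_{n-1}$ and the adversary's randomness. Both are independent of $\xi_n$.

Fix $\tau<n\le T$, and let $\rho=\lfloor n/2\rfloor\ge n/3$. Suppose that $t=t_n\le T$. Each of $\xi_1,\dots,\xi_\rho$ arrived at least $n/2$ rounds before $t$. By Lemma~\ref{l:decay},
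\[
\E_{W\sim Q_t}\,\#\{i\le\rho:\xi_i\in\Fence(W)\}\le k\tau e^{-n/(2\tau)} .
\]
The event of Lemma~\ref{l:unif} depends only on $\xi_1,\dots,\xi_\rho$. On that event,
\[
\E_{W\sim Q_t}\,\mu(\Fence(W))\le\frac{6k\tau e^{-n/(2\tau)}+12\Lambda}{n}\le6k\,e^{-n/(2\tau)}+\frac{12\Lambda}{n}.
\]
The left side equals $\E_{x\sim\mu}\,Q_t\{W:x\in\Fence(W)\}$. By Markov's inequality, the conditional probability of abstaining on $\xi_n$ is at most $1/\gamma$ times this quantity.

The first $\tau$ clean points contribute at most $\tau$ abstentions. The failure events of Lemma~\ref{l:unif} contribute at most $T\cdot(1/T)=1$ in expectation. Since $\sum_{n\ge1}e^{-n/(2\tau)}\le2\tau$, we obtain
\[
\E[\Abs]\le\tau+1+2^{k+2}\bigl(12k\tau+12\Lambda\ln T\bigr).\qedhere
\]
\end{proof}

\subsection{Proof of Corollary~\ref{c:half}}

\begin{proof}
For the first display, combine Theorem~\ref{t:lower} and Lemma~\ref{l:stars} with Theorem~\ref{t:upper}, taking $D=d+1$, $k=1$ and $\tau=\lceil\sqrt{dT}\rceil$. If $d\le T^{1/6}$, then $\Delta/\sqrt{dT}\le T^{-1/12}\ln^4(2T)$, which is bounded.

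For the tradeoff, take $\tau=\lfloor cA\rfloor$ in Theorem~\ref{t:upper}, with $c$ a small universal constant and $C_1$ large enough. For the matching lower bound, take $L=\lceil4A\rceil$ in Theorem~\ref{t:lower}.
\end{proof}

\subsection{Proof of Lemma~\ref{l:mis}}

\begin{proof}
Let $M$ be the number of mistakes. We bound $Z_{T+1}$ from both sides. Initially the only witnesses have $S=\emptyset$, so $Z_1=1$. Four operations change the total mass $Z$.

\emph{Cutting.} The witnesses after a cut are the pairs $(C_\sigma,S)$ such that $C_\sigma$ is retained and meets $F(C,S)$. Each has the same mass as $(C,S)$. A witness with $x_t\in\Fence(W)$ has at most $2^k$ successors, and such witnesses have mass at most $\gamma Z$ because the learner predicted. Any other witness has one successor if it voted for $y_t$, and none otherwise. The votes for $y_t$ have mass at most $Z/2$, because the learner predicted the other label. The new total is thus at most $(1/2+2^k\gamma)Z=3Z/4$.

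\emph{Subdividing.} If $C'\subseteq C$ and $(C',S)$ is a witness, then so is $(C,S)$. There are at most $B$ pieces, each of weight $\pi(C)/B$. So the total does not increase.

\emph{Recording a test.} Deleting the new test from a witness that contains it leaves a witness. The test has weight $\lambda$, so the total grows by a factor of at most $1+\lambda$. The $k$ tests of a round give a factor of at most $e^{k\lambda}=e^{D/\tau}$.

\emph{Ageing.} Each test weight is multiplied by $e^{1/\tau}$, and $|S|\le D$. The total grows by a factor of at most $e^{D/\tau}$.

Together these give $Z_{T+1}\le(3/4)^Me^{2DT/\tau}$.

For the lower bound, fix the realized run. Since $\F$ is $(D,k)$-linear, some $w$ gives nonzero values to all tests of $x_1,\dots,x_T$ and reproduces all the labels. The set of such $w$ is open. So we can choose one that avoids the coordinate hyperplanes and the finitely many exceptional hyperplanes of all subdivisions in the run. By induction, some listed cell contains this $w$ at all times, and has weight at least $2^{-D}B^{-M/\ell}$. With $S=\emptyset$ it forms a witness. Hence $Z_{T+1}\ge2^{-D}B^{-M/\ell}$, and
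\[
M\Bigl(\ln\frac43-\frac{\ln B}{\ell}\Bigr)\le\frac{2DT}{\tau}+D\ln2\le\frac{2.7DT}{\tau}.
\]
Put $u=2kD\ge2$. Then $h\le D+k+50u\ln u\le51u^2\le u^8$. Therefore $(\ln B)/\ell\le8D\ln u/(100D\ln u)=0.08$. As $\ln(4/3)-0.08>1/5$, we conclude that $M\le14DT/\tau$.
\end{proof}

\subsection{Proof of Lemma~\ref{l:decay}}

\begin{proof}
Suppose that a test $(s,j)$ with $s<t$ crosses $F(C,S)$. Then it is not in the span of $S$, and by convexity it vanishes somewhere on $F(C,S)$. Hence $(C,S\cup\{(s,j)\})$ is a witness. Its mass is $\omega_t(s)$ times that of $(C,S)$. Each witness $(C,S')$ arises in this way from at most $|S'|\le D$ pairs of a witness and a test. Dividing by $Z_t$,
\[
\sum_{s<t}\sum_{j=1}^k\omega_t(s)\,Q_t\{W:a_j(x_s)\text{ crosses }F(W)\}\le D .
\]
If $x_s\in\Fence(W)$, then at least one test of $x_s$ crosses $F(W)$. The lemma follows because $\omega_t(s)=\lambda e^{(t-s)/\tau}$ and $D/\lambda=k\tau$.
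\end{proof}

\subsection{Proof of Lemma~\ref{l:unif}}

\begin{proof}
A face is a nonempty set of the form
\[
F=\{w:\ip gw>0\text{ for }g\in G,\ \ip vw=0\text{ for }v\in S\},\qquad|G|\le h,\quad|S|\le D.
\]
Its closure is given by the corresponding weak inequalities. Let $\Gamma$ be the cone generated by $G\cup S\cup(-S)$. By Farkas' lemma, $\ip a\cdot\ge0$ on $F$ if and only if $a\in\Gamma$. So $a$ crosses $F$ if and only if $a\notin\Gamma$ and $-a\notin\Gamma$.

Arrange the generators, padded with zeros, as the columns of a $D\times N$ matrix $H$, where $N=h+2D$. By Carath\'eodory's theorem, $a\in\Gamma$ if and only if $a$ is a nonnegative combination of linearly independent columns of $H$. Independence and membership in the span are determined by which minors of $[H\,|\,a]$ vanish. The signs of the coefficients are determined by the signs of those minors, through Cramer's rule. The same minors decide whether $-a\in\Gamma$. Thus whether $a$ crosses $F$ is a fixed function of the signs of at most $2^{D+N+1}$ minors. For fixed $a$, each minor is a polynomial of degree at most $D$ in the $ND$ entries of $H$.

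Any $n$ points of $\X$ have $kn$ tests. By Fact~B, the sets $\Fence(W)$ have at most
\[
\Pi(n)=\bigl(8eD\,kn\,2^{D+N+1}\bigr)^{ND}
\]
traces on them. Apply Fact~A with $\delta=1/T$, and put $\Lambda=\ln(4T\,\Pi(2T))$. Then $\Lambda=O(N^2D\ln(2T))$, and $N=O(kD\ln(2kD))$.
\end{proof}

\subsection{Proof of Theorem~\ref{t:three}}

\begin{proof}
\emph{Case 1.} The standard optimal algorithm never abstains, and its number of mistakes is at most the Littlestone dimension (Littlestone, 1988).

\emph{Case 2.} The upper bound is Lemma~\ref{l:rank}. For the lower bound we use a theorem of Shelah (see Alon et al., 2019). If $\F$ has infinite Littlestone dimension, then for every $n$ there are points $z_1,\dots,z_n$ and functions $f_1,\dots,f_n\in\F$ with $f_i(z_j)=1$ exactly when $j\le i$.

Take $n=T^2$, and make no injections. Let $\theta,U_1,\dots,U_T$ be independent and uniform on $(0,1)$. Set $f^*=f_{\lceil n\theta\rceil}$ and $x_t=z_{\lceil nU_t\rceil}$, and show the learner $U_t$ as well. Except with probability $T/n$, all labels equal $\mathbf 1\{U_t\le\theta\}$. Replacing the labels by these indicators therefore changes the expected error by at most $T^2/n=1$.

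After the replacement, the past confines $\theta$ to an interval on which it is uniform. The point $U_t$ falls in this interval exactly when it is adjacent to $\theta$ in the order of $\theta,U_1,\dots,U_t$. That has probability $2/(t+1)$. Given that event, any message is charged with probability at least $\int_0^1\min\{u,1-u\}\,du=1/4$. Hence
\[
\Eob(\F,T)\ge\sum_{t=1}^T\frac1{2(t+1)}-1=\Omega(\log T).
\]

\emph{Case 3.} The lower bound is Theorem~\ref{t:lower} with $m=1$. For the upper bound, write $f_\theta(x)$ as a function of the three-valued signs of polynomials $P_1(x,\theta),\dots,P_r(x,\theta)$. Let $v(\theta)$ list the monomials in $\theta$ that occur, so that $P_j(x,\theta)=\ip{c_j(x)}{v(\theta)}$. Use the $2r$ tests $(c_j(x),\pm1)$ and the parameter $w=(v(\theta),\eta)$. Given finitely many points, choose $\eta>0$ smaller than every nonzero $|P_j(x,\theta)|$ on them. Then the numbers $P_j\pm\eta$ are nonzero, and their signs determine the sign of $P_j$. So $\F$ is $(D,2r)$-linear for some $D$. Apply Theorem~\ref{t:upper} with $\tau=\lceil\sqrt T\rceil$.
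\end{proof}

\subsection{Proof of Lemma~\ref{l:rank}}

\begin{proof}
Let $V_t$ be the set of functions consistent with the labels before round $t$. If restricting $V_t$ to some label $y$ at $x_t$ would lower $\rk_b$, the learner predicts $1-y$. Otherwise she abstains. All rank conditions here are first-order, so they define semialgebraic, and hence measurable, sets. Each mistake lowers the rank, and $V_t$ always contains $f^*$. So there are at most $R$ mistakes.

Fix $r\in\{0,\dots,R\}$. Condition on the history up to the first round in which the rank equals $r$, if there is one, and let $U$ be the class $V_t$ in that round. Let $\zeta_1,\zeta_2,\dots$ be the clean draws not yet used. They are independent draws from $\mu$.

Fix $n$. Call $i\le n$ \emph{critical} if the class
\[
\{f\in U:f(\zeta_i)\ne f^*(\zeta_i),\text{ and }f(\zeta_j)=f^*(\zeta_j)\text{ for all }j\le n,\ j\ne i\}
\]
has rank at least $r$. If $b$ indices were critical, the corresponding points with their true labels would form a star showing that $\rk_b(U)\ge r+1$. So at most $b-1$ indices are critical. By exchangeability, $n$ is critical with probability at most $(b-1)/n$.

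If the learner abstains on $\zeta_n$ while the rank is $r$, then the wrong label at $\zeta_n$ leaves a class of rank $r$. By monotonicity of rank, $n$ is then critical, whatever points were injected. Summing over $n\le T$ and over $r$ proves the lemma.
\end{proof}

\subsection{Proof of Theorem~\ref{t:omin}}

\begin{proof}
We may assume that $|\X|\ge2$ and $T\ge2$. Say that $x$ \emph{splits} a set of parameters if $f_\theta(x)$ takes both values on it. O-minimal structures are distal (Simon, 2013), and distal structures have strong honest definitions (Chernikov and Simon, 2015). In our notation, this means that there are an integer $r$ and a definable family of parameter sets $\{J_{\bar z}:\bar z\in\X^r\}$ with the following property. For every finite $P\subseteq\X$ with $|P|\ge2$ and every $\theta$, there is $\bar z\in P^r$ such that $\theta\in J_{\bar z}$ and no point of $P$ splits $J_{\bar z}$. The sets $\{x:x\text{ splits }J_{\bar z}\}$ form a definable family, which therefore has finite VC dimension (Laskowski, 1992).

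Let $\tau=\lceil\sqrt{T\ln T}\rceil$. At the start of each block of $\tau$ rounds, let $P$ consist of all past points and two fixed distinct points. List the nonempty sets $J_{\bar z}$, for $\bar z\in P^r$, that no point of $P$ splits. Within the block, the learner abstains if $x_t$ splits more than a quarter of the listed sets. Otherwise she follows the majority of the sets that it does not split. After a mistake, she deletes the unsplit sets that gave the wrong label.

The list starts with at most $(T+2)^r$ sets. A set containing the target's parameter is never deleted, and each mistake leaves at most $5/8$ of the list. So there are $O(\log T)$ mistakes per block, and $O(\sqrt{T\log T})$ in total.

Consider the $n$th clean point, for $n\ge2\tau$. The first $\lfloor n/2\rfloor$ clean points precede its block, so none of them splits a listed set. By Fact~A and Sauer's lemma, except with probability $1/T$, each listed set is split by a fresh draw with probability $O((\log T)/n)$. By Markov's inequality, the probability of abstaining has the same order. Hence $\E[\Abs]\le2\tau+1+O(\log^2T)$.
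\end{proof}

\end{document}
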